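\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\brane}{\mathcal D}
\newcommand{\bow}{\mathcal C(\mathcal D)}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\torus}{\mathbb T}
\newcommand{\hb}{\mathbf h}
\newcommand{\ub}{\mathbf u}
\DeclareMathOperator{\im}{im}

\title{Monomial Bases and Invariant Curves\\ in Type A Bow Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foster and Shou proved that the torus-invariant curves through a fixed point of a separated type~A bow variety form pencils spanned by curves of three combinatorial types. We give a short proof. In coordinates supplied by the butterfly diagram of the fixed point, the curves of a given weight are cut out by linear equations, each of which equates two coordinates or sets one to zero. The three types form the natural basis of solutions. The tangent weight formula, an input to the original proof, becomes a corollary.

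\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 14H10; 05E14.
\end{abstract}

\section{Introduction}

When a torus acts on a variety, the closures of the one-dimensional orbits are called invariant curves. Together with the fixed points, they determine the equivariant cohomology in favorable cases \cite{GKM}. For Cherkis bow varieties of type~A \cite{NT}, the fixed points were classified by Nakajima \cite{N} and by Rim\'anyi and Shou \cite{RS}. The latter authors represent them by graphs called butterfly diagrams.

Foster and Shou \cite{FS}, building on \cite{S}, classified the invariant curves through a fixed point. They construct curves of three types, from butterfly surgeries, from botched butterfly surgeries, and without surgery. Their main theorem \cite[Theorem~6.5]{FS} says that these curves span all pencils of invariant curves through the point. The proof is a count. The tangent weights are computed by a cancellation in equivariant K-theory, and the three constructions are verified one at a time. Surgeries are then recoded in terms of Young diagrams and binary matrices, and an induction with two cases matches curves to weights. Finally, Luna's slice theorem shows that no curve has been missed.

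In this paper we solve for the curves instead. Near a fixed point, the vertices of the butterfly diagram extend to bases of the tautological bundles, and these bases give coordinates that are eigenfunctions of the torus. Along an invariant curve, only coordinates of one weight can be nonzero, and on such coordinates the equations of the bow variety are linear. One calculation then shows that the curves of all three types exist, that they are independent, and that they span all the pencils. We take the construction of bow varieties from \cite{NT} and the list of fixed points from \cite{RS}. From \cite{FS} we take only definitions. The proof of the main theorem uses no tangent weight formula, slice theorem or dimension count.

Several of the ideas come from elsewhere. The coordinates imitate Haiman's charts on the Hilbert scheme of the plane \cite{H}, and our linear equations resemble his rule for translating arrows. See \cite{F} for similar charts on framed quiver moduli, and \cite{AS,HM} for the study of one-dimensional orbits in Hilbert schemes through gradings. Bases made from powers of an endomorphism appear in the normal forms for the triangle parts of a bow variety \cite{T,J}. The closest work other than \cite{FS} is that of Danilenko \cite[Appendix~A]{D}, who describes the invariant curves in resolutions of affine Grassmannian slices for dominant coweights. His families are indexed by segments analogous to our runs. Like Foster and Shou, he compares them with a known list of tangent weights.

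Section~\ref{sec:background} fixes notation, and Section~\ref{sec:coordinates} introduces the coordinates. Section~\ref{sec:surgery} recalls the three constructions and lists the possible surgeries. Section~\ref{sec:classification} proves the main theorem and deduces the compactness criterion and the tangent weight formula of \cite{FS}. Section~\ref{sec:example} works out an example.

\section{Background}\label{sec:background}

We follow the conventions of \cite{FS,RS}. As in \cite[Theorem~6.5]{FS}, the brane diagram $\brane$ is separated: its $n$ NS5 branes lie to the left of its $m$ D5 branes.

\subsection{Separated bow varieties}

The segments of $\brane$ carry vector spaces $W_0,\dots,W_{n+m}$, with $W_0=W_{n+m}=0$. Let $\MM$ be the vector space of tuples
\begin{gather*}
C_i\colon W_i\to W_{i-1},\qquad D_i\colon W_{i-1}\to W_i\qquad(1\le i\le n),\\
A_l\colon W_{n+l}\to W_{n+l-1},\qquad a_l\in W_{n+l-1},\qquad b_l\in W_{n+l}^*\qquad(1\le l\le m),
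\end{gather*}
together with an endomorphism $B$ of each $W_i$ with $i\ge n$. (The two $B$ maps between consecutive D5 branes are equated by a momentum condition, and we keep only one.) Put $z=-B$ on $W_i$ for $i\ge n$, and $z=C_{i+1}D_{i+1}$ on $W_i$ for $i<n$. Every $W_i$ is then a $\CC[z]$-module, and the momentum conditions read
\begin{equation}\label{eq:moment}
D_iC_i=z,\qquad C_iD_i=z,\qquad zA_l-A_lz=a_lb_l .
\end{equation}
A solution is \emph{stable} if
\begin{itemize}\itemsep=0pt
\item[(S1)] no nonzero $z$-invariant subspace of any $W_{n+l}$ lies in $\ker A_l\cap\ker b_l$;
\item[(S2)] no proper $z$-invariant subspace of any $W_{n+l-1}$ contains $a_l$ and $\im A_l$;
\item[(S3)] there is no proper subspace $\bigoplus S_i\subset\bigoplus W_i$, invariant under $A$, $B$, $C$, $D$ and containing all $a_l$, modulo which all $A_l$ are isomorphisms.
\end{itemize}
The bow variety $\bow$ is the geometric quotient of the set of stable solutions by $\prod_i\mathrm{GL}(W_i)$, and it is smooth \cite{NT}. Smoothness is used only in Corollary~\ref{cor:weights}. Square brackets denote the class of a stable solution. An element $(\ub_1,\dots,\ub_m,\hb)$ of $\torus=(\CC^\times)^{m+1}$ multiplies $B$ and $C$ by $\hb$, $a_l$ by $\ub_l^{-1}$, and $b_l$ by $\hb\ub_l$. A function $f$ has \emph{weight} $w$ if $f(\tau x)=w(\tau)f(x)$ for all $\tau\in\torus$.

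\subsection{Fixed points and butterflies}

By \cite[Theorem~4.8]{RS}, the fixed points correspond to the $n\times m$ matrices $M$ with entries in $\{0,1\}$, row sums $\dim W_i-\dim W_{i-1}$, and column sums $c_l=\dim W_{n+l-1}-\dim W_{n+l}$. The correspondence is as follows. Put
\[
s_{il}=M_{1l}+\dots+M_{il}\quad(0\le i\le n),\qquad s_{il}=c_l\quad(n\le i<n+l).
\]
Throughout, objects with D5 index $l$ are considered only in the columns $i<n+l$. \emph{Butterfly $l$} is a graph with one framing vertex and, in column $i$, vertices $v^l_{i,q}$ for $0\le q<s_{il}$, numbered from the top. It has an $a$ edge from the framing vertex to $v^l_{n+l-1,0}$, and edges
\begin{equation}\label{eq:rules}
-B\colon v^l_{i,q}\mapsto v^l_{i,q+1},\qquad
A,C\colon v^l_{i,q}\mapsto v^l_{i-1,q},\qquad
D\colon v^l_{i,q}\mapsto v^l_{i+1,q+1}
\end{equation}
in the columns where these maps act. Each edge is drawn whenever both of its ends exist. Take the vertices in column $i$ of all the butterflies as a basis of $W_i$, and read each edge as a matrix entry equal to $1$. This gives a stable solution $\tilde p\in\MM$ with $b=0$, and $p=[\tilde p]$ is the fixed point attached to $M$. We fix $M$ and $p$ from now on.

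The \emph{left side} of a butterfly consists of the columns $0,\dots,n$. Its column lengths start at $0$ and grow by $0$ or $1$ at each step, and every such sequence defines a left side.

\section{Monomial coordinates near a fixed point}\label{sec:coordinates}

Given a solution of \eqref{eq:moment}, write $e_l\in W_i$ for the image of $a_l$ under the leftward maps $A$ and $C$. The maps $C_i$ and $D_i$ commute with $z$, while $A_jz=zA_j-a_jb_j$. Hence, for all $q\ge0$,
\begin{equation}\label{eq:maps}
\begin{gathered}
C_i(z^qe_l)=z^qe_l,\qquad D_i(z^qe_l)=z^{q+1}e_l,\\
A_j(z^qe_l)=z^qe_l-\sum_{r=0}^{q-1}b_j(z^re_l)\,z^{q-1-r}e_j\qquad(j<l).
\end{gathered}
\end{equation}
Call the monomial $z^qe_l\in W_i$ \emph{standard} if $q<s_{il}$. At $\tilde p$ it is the vertex $v^l_{i,q}$. So the set $\Omega\subset\bow$ on which the standard monomials form a basis of every $W_i$ is an invariant open neighborhood of $p$. The following regular functions on $\Omega$ will be called the \emph{coordinates}:
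\begin{itemize}\itemsep=0pt
\item the coefficient of $z^qe_j$ in $z^{s_{ik}}e_k\in W_i$, for $0\le q<s_{ij}$, which has weight $\frac{\ub_j}{\ub_k}\hb^{s_{ik}-q}$;
\item the value $b_j(z^qe_k)$, for $j<k$ and $0\le q<c_k$, which has weight $\frac{\ub_j}{\ub_k}\hb^{q+1}$.
\end{itemize}
They vanish at $p$. Their weights are nontrivial, since $s_{ik}-q>0$ when $j=k$.

Identifying the standard monomials with the vertices gives each $x\in\Omega$ a representative in $\MM$, its \emph{normal form}. The coordinates specify $z$, the $e_l$ and the $b_l$ in these bases, and \eqref{eq:maps} gives the other maps. Thus the entries of the normal form are polynomials in the coordinates. In particular, the coordinates determine $x$.

For a character $w$ of $\torus$, let $\Omega_w\subset\Omega$ be the common zero set of the coordinates whose weight is not $w$.

\begin{Lemma}\label{lem:one}
If the orbit $\torus x$ is one-dimensional and has $p$ in its closure, then $x\in\Omega_w$ for some $w=\frac{\ub_j}{\ub_k}\hb^d$ with $j\ne k$.
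\end{Lemma}

\begin{proof}
Since $\Omega$ is open and invariant, it contains $x$. Let $f$ and $g$ be coordinates that are nonzero at $x$, with weights $\chi$ and $\psi$. The orbit is one-dimensional and the weights are nontrivial, so $\chi^\mu=\psi^\nu$ for some integers $\mu>0$ and $\nu\ne0$. If $\nu<0$, then $f^\mu g^{-\nu}$ is a nonzero constant on the orbit and vanishes at $p$, which is impossible. So $\nu>0$. If $\chi$ involves the $\ub$'s, comparing their exponents gives $\mu=\nu$, and hence $\psi=\chi$.

It remains to exclude the case where all coordinates that are nonzero at $x$ have $j=k$. Then $b=0$, and $\CC[z]e_l\subset W_i$ has dimension $s_{il}$. Applying $D_n\cdots D_1$ to $e_l=0\in W_0$ gives $z^ne_l=0$ in $W_n$. The same then holds in every column: on the left we apply the $C$ maps, and on the right the $A$ maps are $\CC[z]$-linear and injective by \eqref{eq:maps}. So $z$ is nilpotent on $\CC[z]e_l$, and $z^{s_{il}}e_l=0$. All coordinates vanish and $x=p$, a contradiction.
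\end{proof}

\section{Butterfly surgeries and runs}\label{sec:surgery}

Fix $j\ne k$ and $d\in\mathbb Z$, and put $w=\frac{\ub_j}{\ub_k}\hb^d$.

\subsection{The three constructions}

We restate the definitions of \cite[Sections~4.2--4.4 and~6]{FS}, where $k$ is called $j'$ and the displacement $\Delta y$ of a surgery is $-d$.

A \emph{surgery} of weight $w$ removes a nonempty set of vertices, the \emph{site}, from the left side of butterfly $j$ and stacks it under butterfly $k$, moving $v^j_{i,q}$ to a vacant position $v^k_{i,q+d}$. Both results must be left sides of butterflies. The surgery is \emph{connected} if its site spans a connected subgraph. It is a \emph{butterfly surgery} if the site misses column $n$. Otherwise it is \emph{botched}, and the site is extended to the right along the $A$ edges of butterfly $j$.

The rules for drawing a butterfly produce some edges from the old vertices of butterfly $k$, including its framing vertex, to the moved vertices. Return the heads of these edges to their original places in butterfly $j$. The result, viewed as an element of $\MM$, is the set of \emph{new edges} of the surgery.

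For $j<k$ and $1\le d\le c_k$, let $F\in\MM$ have as its only nonzero entries
\[
b_j\colon v^k_{n+j,\,d-1}\mapsto1,\qquad
A_j\colon v^k_{n+j,\,q+d}\mapsto -v^j_{n+j-1,\,q}\quad\text{whenever both vertices exist}.
\]

\begin{Definition}\label{def:types}
The \emph{edge sets} of weight $w$ are the following elements of $\MM$.
\begin{itemize}\itemsep=0pt
\item[I)] The new edges of a connected butterfly surgery.
\item[II)] The new edges of a connected botched surgery. If $j<k$, the site must have at least $c_j-c_k+1$ vertices in column $n$, and $F$ is added to the new edges.
\item[III)] The element $-F$, if $j<k$ and $1\le d\le c_k-c_j$.
\end{itemize}
A \emph{curve of type} I, II or III is the orbit closure of $[\tilde p+E]$ for an edge set $E$ of that type. The \emph{pencil spanned} by the curves with edge sets $E_1,\dots,E_N$ of weight $w$ consists of the orbit closures of the points $[\tilde p+\sum y_\alpha E_\alpha]$, for $0\ne y\in\CC^N$.
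\end{Definition}

That these formulas define points of $\bow$ with one-dimensional orbits is part of Theorem~\ref{thm:main}.

\subsection{Runs}

For $0\le i\le n$, put
\[
h_i=s_{ij}-s_{ik}+d,\qquad\text{so that}\qquad h_0=d,\quad h_i-h_{i-1}=M_{ij}-M_{ik},\quad h_n=c_j-c_k+d.
\]
A \emph{run} is a maximal interval of $\{0,\dots,n\}$ on which $h$ is positive. If $s_{ik}<d$, then $h_0,\dots,h_i$ are all positive. Therefore
\begin{equation}\label{eq:fits}
s_{ik}\ge d\quad\text{on every run that avoids }0.
\end{equation}

\begin{Lemma}\label{lem:runs}
The surgeries of weight $w$ correspond bijectively to the nonempty unions $J$ of runs that avoid $0$. The site on the left side is $\{v^j_{i,q}: i\in J,\ s_{ik}-d\le q<s_{ij}\}$. It is connected if and only if $J$ is a single run.
\end{Lemma}

\begin{proof}
Let the site have $g_i$ vertices in column $i$, and let $J=\{i\le n:g_i>0\}$. For $i\in J$, these vertices come from the bottom of butterfly $j$ and land directly under butterfly $k$, so $s_{ij}-g_i+d=s_{ik}$. That is, $g_i=h_i$. The new column lengths $s_{ij}-g_i$ and $s_{ik}+g_i$ define left sides exactly when $g_0=0$ and
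\[
g_i-g_{i-1}\in\{0,\ M_{ij}-M_{ik}\}=\{0,\ h_i-h_{i-1}\}\qquad(1\le i\le n).
\]
This is automatic if both or neither of $i-1$, $i$ lie in $J$. If just one does, it says that $h$ vanishes at the other. As $h$ changes by at most $1$ at each step, the conditions say that $J$ is a union of runs that avoid $0$.

The $C_i$ and $D_i$ edges join all vertices in columns $i-1$ and $i$ of butterfly $j$ into one path $v^j_{i,0}\to v^j_{i-1,0}\to v^j_{i,1}\to\cdots$. The vertices left behind form an initial segment of this path, so those of the site form a final segment. Hence the site is connected exactly when $J$ is an interval.
\end{proof}

A botched surgery thus moves $h_n=c_j-c_k+d$ vertices of column $n$. The constraint in Definition~\ref{def:types}\,(II) simply says that $d\ge1$, and $d\le c_k$ holds by \eqref{eq:fits}.

\section{Classification of invariant curves}\label{sec:classification}

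We keep $j$, $k$, $d$ and $w$, and determine $\Omega_w$. Let $n'=n+\min(j,k)-1$ be the last column shared by butterflies $j$ and $k$. The coordinates of weight $w$ are
\begin{align*}
t_i&=\text{the coefficient of $z^{s_{ik}-d}e_j$ in $z^{s_{ik}}e_k\in W_i$}
&&(i\le n',\ \ 0\le s_{ik}-d<s_{ij}),\\
\beta&=b_j(z^{d-1}e_k)&&(j<k,\ \ 1\le d\le c_k).
\end{align*}
Outside these ranges we set $t_i=0$ and $\beta=0$, and we omit terms with zero coefficient. In particular, $t_0=0$.

At a point of $\Omega_w$, the module $W_i$ is presented by the generators $e_l$ and the relations
\begin{equation}\label{eq:relations}
z^{s_{il}}e_l=0\quad(l\ne k),\qquad \rho_i:=z^{s_{ik}}e_k-t_iz^{s_{ik}-d}e_j=0 .
\end{equation}
We have $b_l=0$ for $l\ne j$, and the nonstandard monomials vanish in $W_{n+j}$. So the sum in \eqref{eq:maps} is zero, except that
\begin{equation}\label{eq:A}
A_j(z^qe_k)=z^qe_k-\beta z^{q-d}e_j\qquad(j<k,\ q\ge d).
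\end{equation}

\begin{Proposition}\label{prop:linear}
Values of the coordinates $t_i$ and $\beta$ come from a point of $\Omega_w$ if and only if
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $t_{i-1}=t_i$ whenever $i-1$ and $i$ lie in the same run;
\item[\rm(b)] $t_n=t_{n+1}=\dots=t_{n'}$;
\item[\rm(c)] $t_{n'}=\beta$, in case $j<k$ and $h_n>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
For any values, \eqref{eq:relations} defines modules $W_i$ with the standard monomials as bases. Put $a_l=e_l$, and let $b$ be given by $\beta$. The values come from a point exactly when the formulas \eqref{eq:maps} respect the relations. Necessity is clear. Conversely, suppose the formulas define maps. These satisfy \eqref{eq:moment}, as one checks on monomials. By \eqref{eq:A} every $A_l$ is injective, which gives (S1). The $e_l$ generate every $W_i$ over $\CC[z]$, which gives (S2) and (S3).

The relations with $l\ne k$ are always respected, because $s_{i-1,l}\le s_{il}\le s_{i-1,l}+1$. We test the remaining ones. The formulas for $C_i$ and $D_i$ are $\CC[z]$-linear, and give
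\[
C_i\rho_i=(t_{i-1}-t_i)\,z^{s_{ik}-d}e_j\in W_{i-1},\qquad
D_i\rho_{i-1}=(t_i-t_{i-1})\,z^{s_{i-1,k}+1-d}e_j\in W_i .
\]
If $t_{i-1}\ne t_i$, then both vanish exactly when $s_{ik}-d\ge s_{i-1,j}$ and $s_{i-1,k}+1-d\ge s_{ij}$, that is, when
\[
h_i\le M_{ij}\qquad\text{and}\qquad h_{i-1}\le1-M_{ij}.
\]
If $M_{ij}=0$, then $h_i\le h_{i-1}\le h_i+1$, and if $M_{ij}=1$, then $h_{i-1}\le h_i\le h_{i-1}+1$. In either case the two inequalities amount to $\min(h_{i-1},h_i)\le0$. This gives (a).

The relation $\rho_{n+l}$ occurs only for $l<k$, and for $q\ge0$ we have
\[
A_l(z^q\rho_{n+l})=
\begin{cases}
(t_{n+l-1}-t_{n+l})\,z^{q+c_k-d}e_j&\text{if }l<j,\\
(t_{n'}-\beta)\,z^{q+c_k-d}e_j&\text{if }l=j,\\
0&\text{if }l>j.
\end{cases}
\]
If $h_n>0$, then $c_k-d<c_j$, so these vanish exactly when (b) and (c) hold. If $h_n\le0$, they always vanish, and (b) holds because all its terms are zero.
\end{proof}

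We can now prove the main theorem of Foster and Shou \cite[Theorem~6.5]{FS}, together with the existence of the curves and pencils that it mentions.

\begin{Theorem}\label{thm:main}
Let $p$ be a $\torus$-fixed point of a separated bow variety $\bow$.
\begin{itemize}\itemsep=0pt
\item[\rm(1)] Let $w=\frac{\ub_j}{\ub_k}\hb^d$ with $j\ne k$, and let $E_1,\dots,E_N$ be all the edge sets of weight $w$. Then
\[
\Gamma_w\colon\CC^N\to\Omega_w,\qquad y\mapsto[\tilde p+y_1E_1+\dots+y_NE_N],
\]
is a well-defined isomorphism. It is equivariant when $\torus$ scales $\CC^N$ by $w$.
\item[\rm(2)] The assignment $(w,L)\mapsto\overline{\Gamma_w(L)}$, for $w$ as in {\rm(1)} and $L\subset\CC^N$ a line through $0$, is a bijection onto the set of invariant curves containing $p$. The curve $\overline{\Gamma_w(L)}$ is smooth at $p$, with tangent weight $w$.
\end{itemize}
Thus the invariant curves through $p$ with a given tangent weight form exactly the pencil spanned by the curves of types {\rm I}, {\rm II} and {\rm III} with that weight.
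\end{Theorem}

\begin{proof}
(1) Since $t_0=0$, condition (a) makes $t$ vanish on a run containing $0$. By \eqref{eq:fits}, a solution of (a) and (b) is therefore a free choice of one value of $t$ on each run that avoids $0$. By Lemma~\ref{lem:runs}, these runs are the connected surgeries. Those that also avoid $n$ are unaffected by (c) and give the edge sets of type~I. For $\beta$, and for a run that contains $n$ but not $0$, there are four cases.
\begin{itemize}\itemsep=0pt
\item If $j>k$, then $\beta=0$ and the value on such a run is free (type~II).
\item If $j<k$ and $d\le0$, then $\beta=0$ and (c) makes that value zero (no edge set).
\item If $j<k$, $d\ge1$ and $h_n>0$, then that value is free and $\beta=t_n$ (type~II, with $F$ added).
\item If $j<k$, $d\ge1$ and $h_n\le0$, then there is no such run and $\beta$ is free (type~III).
\end{itemize}
So the solutions of (a)--(c) form a vector space with one free parameter $y_\alpha$ for each edge set $E_\alpha$. It is the value of $t$ on the run for types I and II, and $-\beta$ for type III.

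Next we read off the normal form. Apart from the terms in $\beta$, which make up $\beta F$, each map sends a vertex to the monomial $z^qe_l\in W_i$ in the position prescribed by \eqref{eq:rules}. The same is true of the $a$ edges, since $a_l=e_l$. If this monomial is standard, we get an edge of $\tilde p$. If it is not, then by \eqref{eq:relations} it is zero unless $l=k$, $t_i\ne0$ and $s_{ik}-d\le q-d<s_{ij}$. In that case it equals $t_i\,v^j_{i,q-d}$. By Lemma~\ref{lem:runs}, $v^j_{i,q-d}$ is the vertex that the corresponding surgery moves to the position $v^k_{i,q}$. So these entries are exactly the new edges of the surgeries, each multiplied by the value of $t$ on its run. The normal form is therefore $\tilde p+\sum y_\alpha E_\alpha$.

By Proposition~\ref{prop:linear}, $\Gamma_w$ is a well-defined bijective morphism. Its inverse is given, up to sign, by coordinates of weight $w$. This proves (1).

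(2) By (1), the orbits in $\Omega_w\setminus\{p\}$ are the images of the punctured lines. They are one-dimensional and have $p$ in their closure, and by Lemma~\ref{lem:one} there are no other such orbits. Distinct sets $\Omega_w$ meet only at $p$. Finally, $\Gamma_w(L)$ is closed in $\Omega$, so it is an open neighborhood of $p$ in its closure.
\end{proof}

The same equations give the compactness criterion of \cite[Corollary~6.7]{FS}, for every member of a pencil.

\begin{Corollary}\label{cor:compact}
For $y\ne0$, the curve $\gamma=\overline{\Gamma_w(\CC y)}$ is compact if and only if $y_\alpha=0$ for every $E_\alpha$ of type {\rm II} or {\rm III}.
\end{Corollary}

\begin{proof}
The condition says that $t_n=\beta=0$. The standard monomials of $W_n$ depend only on the $c_l$, so they form a basis at every fixed point, and hence all along $\gamma$. Thus $t_n$ extends to a regular function on $\gamma$. The function $\beta$ is regular on all of $\bow$. If $\gamma$ is compact, both are constant, and so zero.

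Conversely, let $t_n=\beta=0$. By Lemma~\ref{lem:runs}, the set $J=\{i:t_i\ne0\}$ defines a butterfly surgery, which turns $p$ into another fixed point $p'$. The inverse surgery has weight $w^{-1}$ and the same set $J$. For $i\in J$, the relations \eqref{eq:relations} on $e_j$ and $e_k$ are equivalent to
\[
z^{s_{ij}+d}e_k=0,\qquad z^{s_{ik}-d}e_j-t_i^{-1}z^{s_{ik}}e_k=0 .
\]
These are the relations \eqref{eq:relations} for $p'$ and $w^{-1}$, with $t_i^{-1}$ in place of $t_i$. Hence $\Gamma_w(\lambda y)\to p'$ as $\lambda\to\infty$, and $\gamma$ is the image of a projective line.
\end{proof}

We also recover the tangent weight formula \cite[Theorem~3.2]{FS}.

\begin{Corollary}\label{cor:weights}
The tangent lines of the curves of types {\rm I}, {\rm II} and {\rm III} decompose $T_p\bow$ as a direct sum. Its character is
\[
\sum\Bigl(\frac{\ub_{j_0}}{\ub_{j_1}}\hb^{s_{ij_1}-s_{ij_0}}+\frac{\ub_{j_1}}{\ub_{j_0}}\hb^{s_{ij_0}-s_{ij_1}+1}\Bigr),
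\]
summed over all $i$ and $j_0<j_1$ with $M_{ij_0}=0$ and $M_{ij_1}=1$.
\end{Corollary}

\begin{proof}
The normal form is a section of the quotient map and is polynomial in the coordinates. So the differentials of the coordinates span $T_p^*\bow$. Given a weight vector $v\in T_p\bow$, choose eigenfunctions in the span of the coordinates whose differentials form a basis of $v^\perp$. Since $\bow$ is smooth, their common zero set is, near $p$, a smooth curve tangent to $v$. This set is invariant, and $p$ is the only fixed point in $\Omega$, so $v$ is tangent to an invariant curve. Theorem~\ref{thm:main} now gives $T_p\bow=\bigoplus_wT_p\Omega_w$, which proves the first claim.

It remains to find $N$ for each $w$. If $j>k$, then $N$ is the number of runs that avoid $0$, which is the number of $i$ with $(h_{i-1},h_i)=(0,1)$. These give the second terms of the sum. If $j<k$, then $N$ is the number of runs that avoid $n$. This is clear for $d\le0$, when no run contains $0$. For $d\ge1$, the run containing $0$ is lost, and a type~III curve is gained exactly when no run contains $n$. So $N$ is the number of $i$ with $(h_{i-1},h_i)=(1,0)$, and these give the first terms.
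\end{proof}

\section{An example}\label{sec:example}

The fixed point labeled $3$ in \cite[Section~7.2]{FS} has $n=m=3$, and its matrix has rows $(1,0,1)$, $(0,1,0)$, $(1,0,1)$. The left sides of butterflies $1$ and $3$ have column lengths $(0,1,1,2)$, and that of butterfly $2$ has $(0,0,1,1)$. Four weights have $N>0$:
\[
\begin{array}{c|c|c|c}
w&(h_0,h_1,h_2,h_3)&\text{free parameters}&\text{types}\\ \hline
\ub_1/\ub_2&(0,1,0,1)&t_1&\text{I}\\
\ub_3/\ub_2&(0,1,0,1)&t_1,\ \ t_3=t_4&\text{I, II}\\
\hb\ub_2/\ub_1&(1,0,1,0)&t_2&\text{I}\\
\hb\ub_2/\ub_3&(1,0,1,0)&t_2,\ \ \beta&\text{I, III}
\end{array}
\]
The first two rows have the same runs, but in the first $j<k$ and $d=0$, so condition (c) forces $t_3=0$. The last two rows differ because $\beta$ is a coordinate only when $j<k$. We obtain two isolated compact curves and two 2-dimensional pencils, each with exactly one compact member, in agreement with \cite{FS}.

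\end{document}
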